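# The Smallest Fourth Moment of a Spherical Harmonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large degree behaviour of the smallest fourth moment of a normalized real spherical harmonic on $S^2$. The minimum tends to the Gaussian value $3$, twice the value of a plane wave. In degree $n$ it equals $3-c_n/\sqrt n$, where $1.4937<c_n<1.4951$ for all large $n$. The lower estimate for $c_n$ is a multiple of the Madelung energy of the hexagonal lattice, and comes from harmonics which form an Abrikosov lattice in phase space. We also show that a sequence of harmonics whose fourth moment tends to $3$ must equidistribute. The proofs rest on an exact formula for the fourth moment as a positive combination of purities of a spin state.

## I. Introduction

Since the work of Busse on convection in spherical shells [1], it has been understood that the pattern selected at the onset of an instability on a sphere solves an extremal problem for spherical harmonics. The simplest example is the Swift–Hohenberg equation $\partial_t u=ru-(\Delta+n(n+1))^2u-u^3$. For small $r>0$, the least energy of a multiple of a real harmonic $f$ of degree $n$ is $-r^2/(4\mathcal K(f))$, where

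$$
\mathcal K(f)=\frac{\int_{S^2} f^4\,d\sigma}{\left(\int_{S^2} f^2\,d\sigma\right)^2}
$$

and $\sigma$ is the uniform probability measure. The preferred pattern is therefore the flattest one, which attains

$$
m_n=\min\{\mathcal K(f):\ f\neq0 \text{ a real spherical harmonic of degree } n\}.
$$

Such bifurcation problems have been analysed in low degrees and within symmetry classes [1, 2]. Matthews [3] studied the cubic analogue in large degree, numerically and by formal asymptotics.

The same quantity appears in harmonic analysis. The largest value of $\mathcal K$ has order $\sqrt n$ [4], and Stanton and Weinstein [5] showed that highest weight harmonics are local maximizers. Less is known about how flat a harmonic can be. Uniformly bounded orthonormal bases have recently been constructed on $S^d$ for $d\ge3$ [6], while on $S^2$ the existence of even one bounded normalized sequence is open [7, 8].

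Two kinds of candidate minimizer suggest themselves. The first is a pattern of stripes, since a plane wave has $\mathcal K=3/2$. The second is a random harmonic, for which $\mathcal K$ is close to $3$ [9]. Averaging gives $m_n\le 3(2n+1)/(2n+3)$. To our knowledge, the limit of $m_n$ has not been determined.

We show that the random candidate is right to leading order, and that a crystalline state improves on it at the next order. Our main result, which combines Theorems IV.2 and IV.4, is

$$
\boxed{\;1.4937\ldots=c_\triangle\le\liminf_{n\to\infty}\sqrt n\,(3-m_n)\le\limsup_{n\to\infty}\sqrt n\,(3-m_n)\le c_+=1.4950\ldots\;}\tag{1}
$$

Both constants are explicit, and they differ by less than one part in a thousand. If the Cohn–Kumar linear programming bound is sharp in the plane, then the limit exists and equals $c_\triangle$. This last statement is the only conditional one in the paper.

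Our method is to regard $\int f_1f_2f_3f_4$ as a 4-valent SU(2) intertwiner and to expand it in monomials of spinor brackets. We use the holomorphic calculus of Schwinger and Bargmann [10], and the action of the invariant operators on these monomials as computed by Freidel and Hnybida [11]. The intertwiner is annihilated by the volume operator of the quantum tetrahedron [12]. From this we deduce that $\int f^4$ is a positive combination of the purities which are used to measure the anticoherence of spin states [13].

We begin by proving this formula. We then use it to obtain the limit $3$ and the equidistribution theorem. In the semi-classical limit the purities become a theta function, and we bound its energy from both sides. Two computations are left to the appendices.

## II. The Fourth Moment as an Intertwiner

Throughout, $n\ge1$, $N=2n$ and $\bar k=N-k$. The letters $c,C$ denote positive constants independent of $n$. Norms of operators are Hilbert–Schmidt norms.

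### A. Harmonics and Spinors

Let $V_m=\mathrm{Sym}^m\mathbb C^2\subset(\mathbb C^2)^{\otimes m}$. It has the orthonormal basis $e_0,\dots,e_m$, where $e_a$ is the normalized sum of the tensor monomials containing the second basis vector $a$ times. Put $\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

The complex harmonics of degree $n$ form a representation of SU(2) unitarily equivalent to $V_N$. By Schur's lemma we can choose the equivalence so that complex conjugation becomes $\psi\mapsto\epsilon^{\otimes N}\bar\psi$. A real harmonic $f$ then corresponds to a vector $\psi=\sum\psi_ae_a$ with

$$
\bar\psi=\epsilon^{\otimes N}\psi,\qquad\text{that is,}\qquad \psi_{N-a}=(-1)^a\bar\psi_a .\tag{2}
$$

We call such vectors real.

Let $\rho_k(\psi)\in\mathrm{End}\,V_k$ be the partial trace of $\psi\psi^\dagger$ over $\bar k$ tensor factors, and define the purity $p_k(\psi)=\mathrm{tr}\,\rho_k^2$. By the Schmidt decomposition,

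$$
p_k=p_{\bar k}.\tag{3}
$$

Let $\mathcal I$ be the space of invariant 4-linear forms on $V_N$. Evaluating a form on $z_1^{\otimes N},\dots,z_4^{\otimes N}$ identifies it with an invariant polynomial of degree $N$ in each of four spinors. Write $[ij]=z_i^T\epsilon z_j$, $X=[12][34]$ and $Y=[13][24]$. The Plücker relation reads $[14][23]=Y-X$. Hence $\mathcal I$ has the basis

$$
B_k=X^kY^{\bar k},\qquad 0\le k\le N .
$$

**Lemma II.1.** *If $\psi$ is real, then $B_k(\psi,\psi,\psi,\psi)=p_k(\psi)$.*

*Proof.* View $\psi$ as a matrix $A$, with rows indexed by the first $k$ factors and columns by the others. Put $\alpha=\epsilon^{\otimes k}$ and $\alpha'=\epsilon^{\otimes\bar k}$. Then

$$
B_k(\psi,\psi,\psi,\psi)=\sum A_{i_1j_1}A_{i_2j_2}A_{i_3j_3}A_{i_4j_4}\,\alpha_{i_1i_2}\alpha_{i_3i_4}\,\alpha'_{j_1j_3}\alpha'_{j_2j_4}.
$$

Condition (2) says $\bar A=\alpha A\alpha'^T$. The sum over $i_2,j_2$ therefore gives $(-1)^{\bar k}\bar A_{i_1j_4}$, and the sum over $i_3,j_3$ gives $(-1)^k\bar A_{i_4j_1}$. Since $N$ is even, what remains is $\mathrm{tr}(AA^\dagger)^2$. ∎

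### B. The Volume Operator

Let $\mathbf S_i$ be the angular momentum of the $i$th argument, and let $C_{ij}=(\mathbf S_i+\mathbf S_j)^2$. On $\mathcal I$ we have $\sum\mathbf S_i=0$, so

$$
C_{12}=C_{34},\quad C_{13}=C_{24},\quad C_{14}=C_{23},\qquad C_{12}+C_{13}+C_{14}=N(N+2).\tag{4}
$$

With $E_{ij}=z_i\cdot\partial_{z_j}$ one has $2\,\mathbf S_1\cdot\mathbf S_2=E_{12}E_{21}-\frac12E_{11}E_{22}-E_{11}$ [11]. As $E_{11}=E_{22}=N$, this gives $C_{12}=E_{12}E_{21}$. Both factors annihilate $X$, and

$$
E_{12}E_{21}Y^{\bar k}=\bar k\,Y^{\bar k}+\bar k^2\,Y^{\bar k-1}[14][23].
$$

Using the Plücker relation, and then exchanging the labels 2 and 3, we find

$$
C_{12}B_k=\bar k(\bar k+1)B_k-\bar k^2B_{k+1},\qquad C_{13}B_k=k(k+1)B_k-k^2B_{k-1}.\tag{5}
$$

The volume operator is $Q=[C_{12},C_{13}]$. It is a multiple of $\mathbf S_1\cdot(\mathbf S_2\times\mathbf S_3)$. By (4), it changes sign under conjugation by any transposition of the four arguments. From (5),

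$$
QB_k=2(k+1)\bar k^2B_{k+1}-D_kB_k-2k^2(\bar k+1)B_{k-1},\tag{6}
$$

where

$$
D_k=(2k+1)\bar k^2-(2\bar k+1)k^2=(\bar k-k)(2k\bar k+N).
$$

**Lemma II.2.** *The kernel of $Q$ on $\mathcal I$ is spanned by $\Phi(f_1,f_2,f_3,f_4)=\int f_1f_2f_3f_4\,d\sigma$.*

*Proof.* The form $Q\Phi$ is a multiple of

$$
\int\det(x\times\nabla f_1,\ x\times\nabla f_2,\ x\times\nabla f_3)\,f_4\,d\sigma .
$$

This vanishes because the three vectors lie in the complexified tangent plane at $x$. The matrix (6) is tridiagonal with nonzero off-diagonal entries, so its kernel has dimension at most one. ∎

### C. The Exact Formula

To evaluate $\Phi$ on four equal arguments, it is enough to find a form whose symmetrization is $\Phi$. This freedom allows us to make every coefficient positive.

**Theorem II.3.** *There are weights $w_k=w_{\bar k}>0$, depending only on $n$, such that every real harmonic of degree $n$ satisfies*

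$$
\int f^4\,d\sigma=\sum_{k=0}^N w_k\,p_k(\psi).\tag{7}
$$

*Proof.* Let $b_k=(2k)!!/(2k+1)!!$. Set $u_n=b_n^2$ and $u_{n-1}=b_{n-1}b_{n+1}$. For $k=n-1,\dots,1$ define $u_{k-1}$ by

$$
2k(\bar k+1)^2\,u_{k-1}=D_k\,u_k+2(k+1)^2\,\bar k\,u_{k+1}.\tag{8}
$$

All these numbers are positive, since $D_k>0$ for $k<n$. Extend them by $u_{\bar k}=u_k$. Then (8) holds trivially for $k=n$, and it holds for $n<k<N$ because $D_{\bar k}=-D_k$.

Put $\Psi=\sum u_kB_k$. By (6) and (8), $Q\Psi$ is a combination of $B_0=Y^N$ and $B_N=X^N$. Since $N$ is even, $B_0$ is fixed by the transposition $(13)$ and $B_N$ by $(12)$. Both are therefore annihilated by antisymmetrization over $S_4$, and

$$
Q\,(\mathrm{Sym}\,\Psi)=\mathrm{Alt}\,(Q\Psi)=0 .
$$

By Lemma II.2, $\mathrm{Sym}\,\Psi=\lambda\Phi$ for some $\lambda$. Lemma II.1 now gives $\sum u_kp_k=\lambda\int f^4\,d\sigma$. In particular $\lambda>0$, and we take $w_k=u_k/\lambda$. ∎

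To normalize the weights, let $g$ be the centred Gaussian real vector with covariance $(N+1)^{-1}$ times the identity. The corresponding harmonic is a standard normal variable at each point of $S^2$. Writing $\gamma_k=\mathbb E\,p_k(g)$, we obtain

$$
\sum_kw_k\gamma_k=3.\tag{9}
$$

This also shows $3\ge m_n\,\mathbb E\|g\|^4\ge m_n$.

**Lemma II.4.** *We have*

$$
\gamma_k=\frac1{k+1}+\frac1{\bar k+1}+\frac{(-1)^k}{(N+1)\binom Nk},\qquad w_k=(1+o(1))\,\frac6{\pi^2}\,\frac{b_kb_{\bar k}}{b_N},\tag{10}
$$

*where the $o(1)$ is uniform in $k$ as $n\to\infty$.*

The proof is in Appendix A. Since $b_k\sim\frac12\sqrt{\pi/k}$, it follows that

$$
w_k\asymp\sqrt{\frac N{(k+1)(\bar k+1)}}.\tag{11}
$$

We will use the weights in the following form. For any sequence with $d_k=d_{\bar k}$,

$$
\sqrt N\sum_kw_kd_k=\int_0^{1/2}W_N(\kappa)\,N d_{\lfloor\kappa N\rfloor}\,d\kappa+\sqrt N\,w_nd_n,\tag{12}
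$$

where $W_N(\kappa)=2\sqrt N\,w_{\lfloor\kappa N\rfloor}$. Here $\sqrt Nw_n$ is bounded, and

$$
0\le W_N(\kappa)\le C\kappa^{-1/2},\qquad W_N(\kappa)\to\frac{6\pi^{-3/2}}{\sqrt{\kappa(1-\kappa)}}.\tag{13}
$$

## III. The Gaussian Value

In this section $\psi$ is a real unit vector.

### A. The Leading Order

Since $\rho_k$ has trace one on a space of dimension $k+1$, we have $p_k\ge1/(k+1)$. This is enough to identify the limit. Put $k_*=\min(k,\bar k)$.

**Theorem III.1.** *For every nonzero real harmonic of degree $n$,*

$$
\mathcal K(f)=\underline m_n+\sum_kw_k\Big(p_k-\frac1{k_*+1}\Big),\qquad \underline m_n=3-\frac{12\pi^{-3/2}+o(1)}{\sqrt N},\tag{14}
$$

*where $\underline m_n$ does not depend on $f$ and every term of the sum is nonnegative. In particular $m_n\to3$.*

*Proof.* Take $\underline m_n=\sum w_k/(k_*+1)$. Nonnegativity follows from (3). By (9), $\underline m_n-3=\sum w_kd_k$ with $d_k=1/(k_*+1)-\gamma_k$. The numbers $Nd_k$ are bounded, and they tend to $-1/(1-\kappa)$ when $k/N\to\kappa\in(0,\frac12)$. Now apply (12), (13) and

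$$
\int_0^{1/2}\kappa^{-1/2}(1-\kappa)^{-3/2}\,d\kappa=2. \qquad ∎
$$

There is a similar statement for a normalized complex harmonic $h$. Put $f_\phi=\sqrt2\,\mathrm{Re}(e^{i\phi}h)$. The average of $f_\phi^4$ over $\phi$ is $\frac32|h|^4$, and the average of $\int f_\phi^2$ is one. Hence $\int|h|^4\ge\frac23m_n=2-O(n^{-1/2})$.

### B. Multipoles

The space $\mathrm{End}\,V_N$ contains each spin $\ell=0,\dots,N$ once. Let $a_\ell$ be the squared norm of the spin $\ell$ component of $\psi\psi^\dagger$, so that $a_0=1/(N+1)$. Define a measure on $[0,\infty)$ by

$$
\mu_\psi=(N+1)\sum_\ell a_\ell\,\delta_{x_\ell},\qquad x_\ell=\frac{\ell(\ell+1)}{N+1}.
$$

It has an atom of mass one at the origin.

**Lemma III.2.** *The purities are given by*

$$
(k+1)\,p_k=\int G_k\,d\mu_\psi,\qquad G_k(x)=\prod_{m=k+1}^N\Big(1-\frac{(N+1)x}{m(m+1)}\Big)_+ .\tag{15}
$$

*In particular $(k+1)p_k$ is nondecreasing in $k$.*

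*Proof.* The partial trace $\mathrm{End}\,V_m\to\mathrm{End}\,V_{m-1}$ annihilates spin $m$. By Schur's lemma, on spin $\ell<m$ it multiplies squared norms by the same constant as its adjoint does. The adjoint is $Z\mapsto\Pi_m(Z\otimes1)\Pi_m$, where $\Pi_m$ projects onto $V_m$. It sends $Z_{m-1}$ to $Z_m$, where

$$
Z_m=\Pi_m(\sigma_+^{\otimes\ell}\otimes1)\Pi_m=\frac{(m-\ell)!}{m!}\,S_+^\ell
$$

is a highest weight vector of spin $\ell$. Here $\sigma_+$ and $S_+$ are the raising operators on $\mathbb C^2$ and $V_m$. Vandermonde's identity gives

$$
\|S_+^\ell\|^2=\ell!^2\sum_a\binom a\ell\binom{m-a+\ell}{\ell}=\ell!^2\binom{m+\ell+1}{2\ell+1}.
$$

The constant is therefore

$$
\frac{\|Z_m\|^2}{\|Z_{m-1}\|^2}=\frac{(m-\ell)(m+\ell+1)}{m^2}=\frac{m+1}m\Big(1-\frac{\ell(\ell+1)}{m(m+1)}\Big).
$$

Multiplying over $m=k+1,\dots,N$ gives (15). ∎

### C. Equidistribution

For a unit spinor $z$, the vector $z^{\otimes N}$ is the Gaussian beam along an oriented great circle. The Husimi density $h_f(z)=(N+1)|\langle z^{\otimes N},\psi\rangle|^2$ is a probability density on the sphere of oriented great circles. Its weak limits describe the semiclassical measures of a sequence of harmonics [14]. Let $h_f^{(\ell)}$ be its component of degree $\ell$.

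**Theorem III.3.** *For every normalized real harmonic of degree $n$,*

$$
\sum_{1\le\ell\le\sqrt n/3}\frac{\|h_f^{(\ell)}\|_{L^2}^2}{\ell}\le C\,\big(\mathcal K(f)-\underline m_n\big).
$$

*Thus, if $n\to\infty$ and $\mathcal K(f_n)\to3$, then $h_{f_n}$ converges weakly to the uniform density.*

*Proof.* By Cauchy–Schwarz and the resolution of the identity by coherent states, the equivariant map $Z\mapsto\sqrt{N+1}\,\langle z^{\otimes N},Zz^{\otimes N}\rangle$ is a contraction into $L^2$. So $\|h_f^{(\ell)}\|^2\le(N+1)a_\ell$.

By (14) and (15),

$$
\mathcal K(f)-\underline m_n\ge\sum_{\ell\ge1}(N+1)a_\ell\sum_{k\le n}\frac{w_k}{k+1}G_k(x_\ell).
$$

If $1\le\ell\le\sqrt n/3$, the range $2\ell(\ell+1)\le k\le4\ell(\ell+1)$ lies below $n$. In this range $G_k(x_\ell)\ge1-\ell(\ell+1)/(k+1)\ge\frac12$, and $w_k/(k+1)\ge c\ell^{-3}$ by (11). The inner sum is therefore at least $c/\ell$. ∎

## IV. The Semi-Classical Limit

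The term of order $n^{-1/2}$ in $m_n$ comes from values of $k$ proportional to $N$. When $k/N\to\kappa$ we write $t=(1-\kappa)/\kappa$. Then

$$
\frac{|d\kappa|}{\kappa\sqrt{\kappa(1-\kappa)}}=\frac{dt}{\sqrt t},\qquad\frac{|d\kappa|}{\kappa(1-\kappa)}=\frac{dt}t,\qquad N\gamma_k\to\frac1\kappa\Big(1+\frac1t\Big).\tag{16}
$$

### A. Relation with Theta Functions

Call a measure $\mu\ge\delta_0$ on $[0,\infty)$ *self-dual* if $\vartheta(t)=\int e^{-tx}\,d\mu$ is finite for all $t>0$ and satisfies $\vartheta(1/t)=t\,\vartheta(t)$. Define its energy by

$$
\mathcal E(\mu)=2\int_1^\infty\Big(\vartheta(t)-1-\frac1t\Big)\frac{dt}{\sqrt t}=-4+2\int_1^\infty(\vartheta(t)-1)\frac{dt}{\sqrt t}.\tag{17}
$$

By Poisson summation, a planar lattice of unit covolume gives a self-dual measure, with an atom at $\pi|v|^2$ for each lattice vector $v$. For the hexagonal lattice,

$$
\vartheta_\triangle(t)=\sum_{p,q\in\mathbb Z}e^{-\frac{2\pi t}{\sqrt3}(p^2+pq+q^2)},\qquad \mathcal E_\triangle=-4+2\sum_{v\ne0}\frac{\mathrm{erfc}(\sqrt\pi|v|)}{|v|}=-3.92103\ldots
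$$

This is the Madelung constant of the two-dimensional Wigner crystal [15].

**Lemma IV.1.** *There is a self-dual measure $\mu$ with*

$$
\liminf_{n\to\infty}\sqrt N\,(m_n-3)\ge3\pi^{-3/2}\,\mathcal E(\mu).
$$

*Proof.* Take unit minimizers $\psi$ along a subsequence which realizes the lower limit. Since $m_n\le3$ and $w_k\ge cN^{-1/2}$, formula (14) gives

$$
\sum_k\Big(p_k-\frac1{k_*+1}\Big)\le C.
$$

Fix $\kappa\in(\frac12,1)$. For large $N$, some $k$ between $\kappa N$ and $(1+\kappa)N/2$ then has $p_k\le C_\kappa/N$. By the monotonicity in Lemma III.2,

$$
\int G_k\,d\mu_\psi\le C'_\kappa\qquad\text{for all }k\le\kappa N.\tag{18}
$$

If $k/N\to\kappa\in(0,1)$, then $G_k(x)\to e^{-tx}$ locally uniformly. So the measures $\mu_\psi$ are bounded on compact sets, and a further subsequence converges vaguely to some $\mu\ge\delta_0$.

To control the tails, choose $k'$ with $k'/N\to\kappa'\in(\kappa,1)$. The product formula gives $G_k(x)\le G_{k'}(x)e^{-\eta x}$ for some $\eta>0$ and all large $N$. By (18), the part of $\int G_k\,d\mu_\psi$ over $x>R$ is $O(e^{-\eta R})$. Hence $\vartheta(t)$ is finite and

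$$
Np_k\to\kappa^{-1}\vartheta(t).
$$

The symmetry (3) becomes $\vartheta(1/t)=t\,\vartheta(t)$, so $\mu$ is self-dual.

Finally apply (12) to $d_k=p_k-\gamma_k$. For $k\le n$ we have $Nd_k\ge-3$. Fatou's lemma, together with (13) and (16), gives the result. ∎

### B. The Lower Bound

We bound the energy using the first and third derivatives of the duality relation at $t=1$. This device is due to Hellerman [16].

**Theorem IV.2.** *Let $x_*=(9+\sqrt{33})/4$ and*

$$
c_+=\frac{3}{\sqrt2\,\pi^{3/2}}\left(4-\frac2{(2x_*-1)\sqrt{x_*(x_*+1)}}\right)=1.4950\ldots
$$

*Then $\limsup\sqrt n\,(3-m_n)\le c_+$.*

*Proof.* Let $\mu$ be self-dual. The function $(1-r)^{-1}\vartheta\big(\frac{1+r}{1-r}\big)$ is even in $r$. By the generating function of the Laguerre polynomials, its Taylor coefficients are $\int L_j(2x)e^{-x}\,d\mu$. Thus

$$
\int L_j(2x)\,e^{-x}\,d\mu=0\qquad\text{for odd }j.\tag{19}
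$$

Let $\nu=e^{-x}(\mu-\delta_0)\ge0$ and $q(x)=2x^3-9x^2+6x$. The cases $j=1,3$ give

$$
\int(2x-1)\,d\nu=1,\qquad\int q\,d\nu=0.
$$

The number $x_*$ is the largest root of $q$, so $q'(x_*)>0$. Moreover,

$$
q(x)-q'(x_*)(x-x_*)=2(x-x_*)^2\big(x+2x_*-\tfrac92\big)\ge0\qquad(x\ge0).
$$

Integrating against $\nu$ shows that its barycentre is at most $x_*$. The first identity then shows that its mass is at least $1/(2x_*-1)$. By Jensen's inequality, for $t\ge1$,

$$
\vartheta(t)-1=\int e^{-(t-1)x}\,d\nu\ge\frac{e^{-(t-1)x_*}}{2x_*-1}.
$$

A second use of Jensen's inequality gives

$$
\int_0^\infty e^{-x_*s}(1+s)^{-1/2}\,ds\ge\frac1{\sqrt{x_*(x_*+1)}}.
$$

Insert these bounds in (17), and apply Lemma IV.1 with $N=2n$. ∎

Cohn and Kumar [17] conjectured that their linear programming bound is sharp for the hexagonal lattice. We state this hypothesis in the following form.

**(CK)** For each $t\ge1$, the supremum of $\hat F(0)-F(0)$ equals $\vartheta_\triangle(t)-1$. Here $F$ ranges over the real radial Schwartz functions on $\mathbb R^2$ with $F(y)\le e^{-\pi t|y|^2}$ and $\hat F\ge0$.

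**Proposition IV.3.** *If* (CK) *holds, then $\mathcal E(\mu)\ge\mathcal E_\triangle$ for every self-dual $\mu$.*

*Proof.* Lift $\mu$ to a rotation invariant measure $\tilde\mu$ on $\mathbb R^2$ by $x=\pi|y|^2$. It is tempered, since $\mu([0,R])\le e\,\vartheta(1/R)\le eR\,\vartheta(1)$ for $R\ge1$.

The functions $L_j(2\pi|y|^2)e^{-\pi|y|^2}$ have Fourier eigenvalue $(-1)^j$, and they span a dense subspace of the radial Schwartz functions. So (19) implies $\int F\,d\tilde\mu=\int\hat F\,d\tilde\mu$. For $F$ as in (CK),

$$
\vartheta(t)-1\ge\int F\,d\tilde\mu-F(0)=\int\hat F\,d\tilde\mu-F(0)\ge\hat F(0)-F(0).
$$

Hence $\vartheta\ge\vartheta_\triangle$ on $[1,\infty)$. ∎

### C. Hexagonal States

We now construct harmonics whose energy approaches $\mathcal E_\triangle$. Their coefficients are supported on arithmetic progressions with spacing of order $\sqrt n$, and carry the quadratic phase of the triangular vortex lattice [18].

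**Theorem IV.4.** *Let*

$$
c_\triangle=-\frac{3\,\mathcal E_\triangle}{\sqrt2\,\pi^{3/2}}=1.4937\ldots
$$

*Then $\liminf\sqrt n\,(3-m_n)\ge c_\triangle$.*

Put $\beta=\pi\sqrt3/2$. Fix an integer $J\ge1$ and $\delta\in(0,\frac12)$. In this subsection and in Appendix B, constants may depend on $J$ and $\delta$ unless stated otherwise.

For large $n$ we divide $\{0,\dots,n\}$ into blocks. A *long block* starting at $a$ consists of $JL$ consecutive integers, where

$$
L=\lfloor2\sqrt\beta\,s\rfloor,\qquad s^2=a(N-a)/N.
$$

Starting from $\lceil\delta n\rceil$, we place long blocks one after another for as long as they fit below $(1-\delta)n$. There are $O(\sqrt N)$ of them, each has $L\asymp\sqrt N$, and their total length is $(1-2\delta)n+O(\sqrt n)$. Every remaining index is a block by itself.

Define a random vector $\psi$ independently on each block, as follows.

* On a long block starting at $a$, choose $r$ uniformly in $\{0,\dots,L-1\}$ and $\omega,\zeta$ uniformly on the unit circle, all independently. Set
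$$
\psi_{a+r+jL}=\sqrt{\frac L{N+1}}\;\omega\,\zeta^j\,e^{i\pi j^2/2},\qquad0\le j<J,
$$
and set the other coefficients of the block to zero.
* On a singleton $a<n$, let $\psi_a$ be $(N+1)^{-1/2}$ times a uniform phase.
* Let $\psi_n=\pm i^n(N+1)^{-1/2}$, with a random sign.

Extend $\psi$ to the remaining indices by (2). It is a real unit vector.

Let $\psi^B$ and $g^B$ be the parts of $\psi$ and $g$ supported on a block $B$ and its mirror image $N-B$. They are centred and have the same covariance. Indeed, for $a,b<n$ both vectors satisfy $\mathbb E\,\psi_a\bar\psi_b=\delta_{ab}/(N+1)$ and $\mathbb E\,\psi_a\psi_b=0$, and their middle coefficients have the same variance.

Expand the quartic form $p_k$ over the independent blocks. A term involving more than one block either has mean zero or has a mean determined by the covariances. Therefore

$$
\mathbb E\,p_k(\psi)-\gamma_k=\sum_B\Delta_B(k),\qquad\Delta_B(k)=\mathbb E\,p_k(\psi^B)-\mathbb E\,p_k(g^B).\tag{20}
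$$

**Lemma IV.5.** *The contributions of the blocks satisfy the following.*

*(a) For a singleton, $\Delta_B(k)\le0$.*

*(b) For a long block and all $k\le n$, $\Delta_B(k)\le CN^{-3/2}$.*

*(c) If $k/N\to\kappa\in(0,\frac12)$ then, uniformly over the long blocks,*

$$
\Delta_B(k)=\frac{2JL}{N^2}\left(\sqrt{\frac\beta{\pi\kappa(1-\kappa)}}\;\Theta_J(t)+o(1)\right),
$$

*where*

$$
\Theta_J(t)=\sum_{p,q\in\mathbb Z}\Big(1-\frac{|p|+|q|}J\Big)_+(-1)^{pq}e^{-\beta(tp^2+q^2/t)}-\int_{\mathbb R}\Big(1-\frac{|y|}J\Big)_+\big(e^{-\beta ty^2}+e^{-\beta y^2/t}\big)\,dy.
$$

The lemma is proved in Appendix B.

*Proof of Theorem IV.4.* By (7), (9), (20) and part (a), we have $m_n-3\le\sum w_kd_k$, where $d_k$ is the sum of $\Delta_B(k)$ over the long blocks. By (b), $Nd_k$ is bounded above. We can therefore apply the reverse Fatou lemma in (12). With (c), (13) and (16) this gives

$$
\limsup_{n\to\infty}\sqrt N\,(m_n-3)\le(1-2\delta)\,6\pi^{-3/2}\int_1^\infty\sqrt{\beta/\pi}\;\Theta_J(t)\,\frac{dt}t.\tag{21}
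$$

We now let $J\to\infty$. Poisson summation gives

$$
\sum_q(-1)^{pq}e^{-\beta q^2/t}=\sqrt{\pi t/\beta}\,\sum_me^{-\pi^2t(m+p/2)^2/\beta}.
$$

For our value of $\beta$,

$$
\beta p^2+\frac{\pi^2}\beta\Big(m+\frac p2\Big)^2=\frac{2\pi}{\sqrt3}(m^2+mp+p^2).
$$

Hence, for each $t$,

$$
\sqrt{\beta/\pi}\;\Theta_J(t)\to\sqrt t\,\big(\vartheta_\triangle(t)-1-1/t\big).
$$

To pass to the limit in (21), it suffices to show $\Theta_J(t)\le Ct^{-1/2}$ for $t\ge1$, with $C$ independent of $J$.

The terms with $p\ne0$ contribute $O(\sqrt t\,e^{-\beta t})$. The integral containing $e^{-\beta ty^2}$ enters with a negative sign and can be dropped. What remains is $\sum_q\phi(q)-\int\phi$, where $\phi=\chi\eta$ with $\chi(y)=(1-|y|/J)_+$ and $\eta(y)=e^{-\beta y^2/t}$. The function $\chi$ is linear between consecutive integers. The error bound for the trapezoidal rule therefore shows that this difference is at most

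$$
\tfrac18\big(\|\eta''\|_1+2\|\chi'\|_1\|\eta'\|_\infty\big)\le Ct^{-1/2}.
$$

Letting $J\to\infty$ and then $\delta\to0$, we obtain $\limsup\sqrt N(m_n-3)\le3\pi^{-3/2}\mathcal E_\triangle$. ∎

This completes the proof of (1). Under (CK), Lemma IV.1, Proposition IV.3 and Theorem IV.4 give $\sqrt n\,(3-m_n)\to c_\triangle$.

## V. Discussion

We expressed the fourth moment of a real spherical harmonic as a positive combination of purities. It follows that no harmonic of large degree is appreciably flatter than a random one, and that asymptotic minimizers equidistribute over the great circles. For the Swift–Hohenberg equation, the energy gained at onset within one eigenspace of large degree is asymptotically half that of planar stripes.

The difference between the best harmonic and the Gaussian value has exact order $n^{-1/2}$. Its coefficient is controlled by a Coulomb energy in phase space, and the hexagonal states are optimal to within one part in a thousand.

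We have not closed this last gap unconditionally, and we have not shown that the minimizers themselves are locally hexagonal. Nor does our result decide whether bounded normalized harmonics exist on $S^2$. It shows that any normalized real sequence of growing degree has $\liminf\|f_n\|_\infty\ge\sqrt3$.

## Appendix A: Proof of Lemma II.4

**The Gaussian purities.** Apply Wick's theorem to $p_k(g)=\sum A_{ij}\bar A_{ij'}A_{i'j'}\bar A_{i'j}$. By invariance, $\mathbb E\rho_k(g)$ is the identity divided by $k+1$. The two pairings of $A$ with $\bar A$ therefore give $1/(k+1)$ and $1/(\bar k+1)$.

The third pairing gives $\tau_k=\tau(B_k)$, where $\tau(B)=\mathbb E\,B(g,g',g',g)$ and $g'$ is an independent copy of $g$. Since $\mathbb E\,g\otimes g$ is invariant, $\tau\circ C_{14}=0$. By (4) and (5) this reads

$$
(2k\bar k+N)\,\tau_k+\bar k^2\,\tau_{k+1}+k^2\,\tau_{k-1}=0.
$$

Also $\tau_0=\mathbb E\langle g,g'\rangle^2=1/(N+1)$. The unique solution is $\tau_k=(-1)^k\tau_0/\binom Nk$.

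**The weights.** Write $u_k=b_kb_{\bar k}\,r_k$, so that $r_n=r_{n-1}=1$. Since $b_k/b_{k-1}=2k/(2k+1)$, the recurrence (8) becomes

$$
\xi_kr_{k-1}=D_kr_k+\xi_{\bar k}r_{k+1},\qquad\xi_k=\frac{2(2k+1)(\bar k+1)^3}{2\bar k+3}.
$$

Using

$$
\frac{2(k+1)^3}{2k+3}=k^2+\frac34(2k+1)-\frac1{4(2k+3)},
$$

we find

$$
\xi_k-D_k-\xi_{\bar k}=\frac{2\bar k+1}{4(2k+3)}-\frac{2k+1}{4(2\bar k+3)}.
$$

For $1\le k<n$ this is nonnegative, and $\xi_k\ge(2k+1)\bar k^2$. So $r_{k-1}$ equals $1-\varepsilon_k$ times a convex combination of $r_k$ and $r_{k+1}$, where

$$
0\le\varepsilon_k\le\frac1{n(2k+1)(2k+3)}.
$$

Summing these errors gives $1-\frac1{6n}\le r_k\le1$ for all $k$.

It remains to find $\lambda=\frac13\sum u_k\gamma_k$. We have

$$
\sum_{k=0}^N\frac{b_kb_{\bar k}}{b_N\,(k+1)}\to\sum_{k=0}^\infty\frac{b_k}{k+1}=\frac{\pi^2}4.
$$

For $k\le n$ this is dominated convergence, and the terms with $k>n$ contribute $O(n^{-1/2})$. The value of the series comes from $\arcsin^2y=\sum_kb_ky^{2k+2}/(k+1)$.

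The term $1/(\bar k+1)$ of $\gamma_k$ gives the same limit, and the term $\tau_k$ contributes $O(1/N)$. Thus $\lambda\sim\pi^2b_N/6$, which proves (10). ∎

## Appendix B: Proof of Lemma IV.5

In the basis $e_i\otimes e_j$ of $V_k\otimes V_{\bar k}$, a vector $\psi\in V_N$ has components

$$
A_{ij}=\psi_{i+j}\sqrt{H_{i+j}(i)},\qquad H_a(i)=\binom ki\binom{\bar k}{a-i}\Big/\binom Na.
$$

Here $H_a$ is the hypergeometric distribution with mean $ka/N$. For $k\le n$ and $\delta n\le a\le N-\delta n$, its variance is comparable to $k$. Stirling's formula and Hoeffding's inequality [19] give

$$
\max_iH_a(i)\le\frac C{\sqrt{k+1}},\qquad\sum_{|i-ka/N|\ge y}H_a(i)\le2e^{-2y^2/k}\quad(y>0),\tag{22}
$$

where the last expression is read as zero when $k=0$.

**(a)** For a singleton, $g^B$ has the law of $\varrho\,\psi^B$, where $\varrho$ is independent of $\psi^B$ and $\mathbb E\varrho^2=1$. Since $\mathbb E\varrho^4\ge1$ and $p_k\ge0$, we get $\Delta_B(k)\le0$.

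**(b)** The random operators $\rho_k(\psi^B)$ and $\rho_k(g^B)$ have the same mean. Hence $\Delta_B(k)$ is at most the variance of $\rho_k(\psi^B)$, and so

$$
\Delta_B(k)\le\mathbb E\,\|\rho_k(\psi^B)-\rho^\circ\|^2\tag{23}
$$

for any deterministic $\rho^\circ$.

Let $R_{ab}$ be the partial trace of $e_ae_b^\dagger$. Then $\rho_k(\psi^B)$ is a combination of $4J^2$ operators $R_{ab}$, with coefficients of modulus $L/(N+1)=O(N^{-1/2})$. The diagonal coefficients are equal to $L/(N+1)$.

Consider first an off-diagonal term. Here $|a-b|\ge L$ and

$$
\|R_{ab}\|^2=\sum_jH_a(a-j)\,H_b(b-j).
$$

The two arguments differ by $|a-b|$, whereas the two means differ by at most $|a-b|/2$. One argument is therefore at least $L/4$ from its mean. By (22),

$$
\|R_{ab}\|^2\le C(k+1)^{-1/2}e^{-L^2/(8k)}\le CN^{-1/2}.\tag{24}
$$

A diagonal term $R_{aa}$ is the diagonal matrix with entries $H_a(i)$. Put $j=a-i$, $U=(j+1)(N-a)$ and $V=(\bar k-j)(a+1)$. Then $UH_{a+1}(i)=VH_a(i)$, and so

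$$
(U+V)\big(H_{a+1}(i)-H_a(i)\big)=(V-U)\big(H_{a+1}(i)+H_a(i)\big).
$$

Both probabilities vanish unless $-1\le j\le\bar k$, and in that range $U+V\ge cN^2$. Also $V-U=i(N+1)-k(a+1)$. It follows that

$$
|H_{a+1}(i)-H_a(i)|\le\frac CN\big(|i-ka/N|+1\big)\big(H_{a+1}(i)+H_a(i)\big).
$$

Squaring, summing and using (22) gives $\|H_{a+1}-H_a\|_2^2\le C\sqrt{k+1}/N^2$. For $a,b$ in the same long block we have $|a-b|=O(\sqrt N)$, so

$$
\|R_{aa}-R_{bb}\|^2\le CN^{-1/2}.\tag{25}
$$

The same holds on the mirror block.

Now take $\rho^\circ=\frac{JL}{N+1}(R_{aa}+R_{N-a,N-a})$ in (23), where $a$ is the first element of $B$. The bounds (24) and (25) give $\Delta_B(k)\le CN^{-3/2}$.

**(c)** In components,

$$
p_k(\psi)=\sum_{a,P,P'}T(a;P,P')\,\psi_a\,\bar\psi_{a+P}\,\bar\psi_{a+P'}\,\psi_{a+P+P'},
$$

where

$$
T(a;P,P')=\sum_i\sqrt{H_a(i)\,H_{a+P}(i+P)\,H_{a+P'}(i)\,H_{a+P+P'}(i+P)}.
$$

Put $d=i-ka/N$. The four arguments deviate from their means by

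$$
d,\qquad d+\frac{\bar k}NP,\qquad d-\frac kNP',\qquad d+\frac{\bar k}NP-\frac kNP'.\tag{26}
$$

Suppose the four indices lie in $B\cup(N-B)$ and meet both parts. Then $|P|$ or $|P'|$ is at least $\delta N$. One of the deviations is then at least $c_\kappa N$, and $T$ is exponentially small by (22). The parts $B$ and $N-B$ contribute equally, so it remains to treat four indices in $B$.

In that case $P,P'=O(\sqrt N)$. Put $v=\kappa(1-\kappa)s^2$. By Stirling's formula, each probability with deviation $y=O(\sqrt N)$ equals

$$
(2\pi v)^{-1/2}\big(e^{-y^2/(2v)}+o(1)\big).
$$

By (22), the terms with $|d|>R\sqrt N$ contribute at most $\varepsilon(R)N^{-1/2}$ to $T$, where $\varepsilon(R)\to0$ as $R\to\infty$. If $\bar d$ is the average of the four numbers (26), the sum of their squares is

$$
4\bar d^{\,2}+(\bar kP/N)^2+(kP'/N)^2.
$$

Summing over $i$, we obtain

$$
T(a;P,P')=\frac1{2\sqrt{\pi v}}\left[\exp\Big(-\frac{tP^2+P'^2/t}{4s^2}\Big)+o(1)\right],\tag{27}
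$$

uniformly in the block and in the indices.

For $\psi^B$, only $P=pL$ and $P'=qL$ occur. There are $(J-|p|-|q|)_+$ admissible values of $a$. For each of them the product of the four coefficients is $(-1)^{pq}L^2/(N+1)^2$.

For $g^B$, Wick's theorem gives

$$
\frac1{(N+1)^2}\sum_{a,b\in B}\big[T(a;b-a,0)+T(a;0,b-a)\big],
$$

which is a Riemann sum in $y=(b-a)/L$.

Since $L^2/(4s^2)\to\beta$, formula (27) yields

$$
\Delta_B(k)=\frac{2JL^2}{N^2}\,\frac{\Theta_J(t)+o(1)}{2\sqrt{\pi v}}.
$$

Finally $L/(2\sqrt{\pi v})\to\sqrt{\beta/(\pi\kappa(1-\kappa))}$, which proves (c). ∎
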